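\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\algbox}[1]{\begin{center}\fbox{\begin{minipage}{15cm}#1\end{minipage}}\end{center}}

\title{\bf\Large Diameter-Constrained Steiner Trees\\ Below the Logarithmic Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the following bicriteria problem. An undirected graph has $k$
terminals, and each edge has a cost and an unrelated length. Given a bound
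$D$, we want a cheapest Steiner tree of diameter at most $D$. Marathe, Ravi,
Sundaram, Ravi, Rosenkrantz and Hunt approximated both the diameter and the
cost within $O(\log k)$. Later algorithms saved a factor of $\log\log k$ in
one criterion while losing more than that in the other. We give two
randomized polynomial-time algorithms for general graphs.

The first approximates both criteria within $O(\log k/\log\log k)$. The
second exceeds the diameter bound by a factor of only $O(\sqrt{\log k})$, and
approximates the cost within $O(\log^{3/2+\epsilon}k)$ for any fixed
$\epsilon>0$. The best diameter factor previously achieved in polynomial time
with polylogarithmic cost was $O(\log k/\log\log k)$. Both results include
spanning trees as a special case.
\end{abstract}

\section{Motivation}\label{sec:motivation}

A multicast tree should be cheap to build, and it should deliver messages
quickly. The price of a link says little about its delay, so the two goals
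are measured by different edge weights. Marathe et al.\ \cite{MR98} modeled
this situation by the (Diameter, Total cost, Steiner tree) problem. Its input
is an undirected graph $G=(V,E)$ on $n$ vertices, a nonnegative integer
\emph{cost} $c(e)$ and \emph{length} $d(e)$ for each edge, a set $K$ of $k$
terminals, and an integer $D$. The goal is a tree of least cost that contains
$K$ and has diameter at most $D$ under $d$. We write $\OPT$ for that cost.
The problem also goes by the names shallow-light Steiner tree and
length-constrained Steiner tree.

Their algorithm pairs up clusters of terminals in $\lceil\log k\rceil$
phases. Each phase adds about $\OPT$ to the cost and $O(D)$ to the diameter.
There are two ways in which one might do better. A phase could merge many
clusters at a time and still spend only $O(\OPT)$ and $O(D)$. Alternatively,
several consecutive phases could share one allowance of length. We carry out
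both plans.

Section~\ref{sec:previous} reviews earlier work, and
Section~\ref{sec:contributions} states our results.
Section~\ref{sec:partial} shows how to repair a solution that misses a few
terminals. Sections~\ref{sec:both} and~\ref{sec:sqrt} present the two
algorithms and can be read independently of each other.
Section~\ref{sec:concluding} lists open problems.

\section{Previous Work}\label{sec:previous}

As in \cite{MR98}, a guarantee $(\alpha,\beta)$ means diameter at most
$\alpha D$ and cost at most $\beta\cdot\OPT$.

\subsection{General Graphs}

The main theorem of \cite{MR98} is the guarantee
$(2\lceil\log k\rceil,(1+\epsilon)\lceil\log k\rceil)$. For a parameter
$p\ge2$, Kapoor and Sarwat \cite{KS07} obtained
$(O(p\log_pk),O(\log_pk))$. Hershkowitz and Huang \cite{HH24} used random
sampling to obtain the opposite tradeoff, $(O(\log_pk),O(p\log_pk))$. They
state it for spanning trees and note that it extends to Steiner trees. In
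each of these tradeoffs, one factor is $\Omega(\log k)$ for every choice of
$p$. With polylogarithmic cost, the smallest diameter factor they give is
$O(\log k/\log\log k)$. Recent accounts of the problem
\cite{HH25,CJ26,HH26} report nothing better.

Recursive greedy algorithms \cite{KP99,CC99} need little or no violation of
the length bound. In polynomial time, however, their cost factor is
$k^{\epsilon}$, and a polylogarithmic factor takes quasi-polynomial time.
Hop-constrained tree embeddings \cite{HHZ21,Fi21,FZ26} apply to many more
problems, but the approximation algorithms derived from them lose at least a
logarithmic factor in length.

\subsection{Planar Graphs and Hardness}

In planar graphs, the rooted version of the problem has polylogarithmic
approximations that violate the length bound by only $1+\epsilon$
\cite{HH25,HH26}. In general graphs, under a standard complexity assumption,
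the rooted version has no $O(\log^{2-\epsilon}n)$-approximation with a length
violation below $2$ \cite{HH25}. Whether some constant violation permits a
polylogarithmic approximation in general graphs is open.

\section{Our Contributions}\label{sec:contributions}

Our algorithms are randomized. We call one an
\emph{$(\alpha,\beta)$-approximation} if its tree always has diameter at most
$\alpha D$ and has expected cost at most $\beta\cdot\OPT$. The cheapest of
$O(\log n)$ independent runs then costs at most $2\beta\cdot\OPT$ with high
probability. Table~1 compares our guarantees with the earlier ones.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
Algorithm & Diameter & Total cost\\ \hline
\cite{MR98} & $O(\log k)$ & $O(\log k)$\\ \hline
\cite{KS07} & $O(p\log k/\log p)$ & $O(\log k/\log p)$\\ \hline
\cite{HH24} & $O(\log k/\log p)$ & $O(p\log k/\log p)$\\ \hline
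Theorem~\ref{thm:both}$^*$ & $O(\log k/\log\log k)$ & $O(\log k/\log\log k)$\\ \hline
Corollary~\ref{cor:sqrt}$^*$ & $O(\sqrt{\log k})$ & $O(\log^{3/2+\epsilon}k)$\\ \hline
Corollary~\ref{cor:sqrt}$^*$, $\sqrt{\log k}\le\sigma\le\log k$
 & $O(\sigma)$ & $O(\log^{2+\epsilon}k/\sigma)$\\ \hline
\end{tabular}

\medskip
{\bf Table 1. Polynomial-time guarantees in general graphs. Starred rows are
proved here.}
\end{center}

First, we improve both factors of \cite{MR98} at once. To our knowledge, this
is the first algorithm that is sublogarithmic in both criteria. It matches
the better factor of each of \cite{KS07} and \cite{HH24} for polylogarithmic
$p$. We keep the sampling phases and the Euler tour analysis of \cite{HH24},
but connect the terminals in groups of about $\log k$ by repeatedly rounding
a covering program. The optimum falls geometrically as terminals are covered,
which avoids the usual set cover loss. This idea comes from the iterative
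randomized rounding of Byrka et al.\ \cite{BG13}. Here each round adds
length, so the new task is to control the number of rounds. We show that
almost every terminal uses $O(1)$ rounds per phase on average, and that the
remaining terminals are cheap to repair.

Second, we reduce the diameter factor attainable with polylogarithmic cost
from $O(\log k/\log\log k)$ to $O(\sqrt{\log k})$. The new idea is to pay a
length of order $D$ only once per block of cost scales. Inside a block, the
algorithm takes steps proportional to the length that the optimal tree spends
in that block. To choose the steps we adapt several known tools: metrics that
mix cost and length \cite{MR98,HHZ21}, polynomial-size trees of overlapping
clusters \cite{BM04,Fi21}, Seymour's ball growing \cite{Se95}, filtering
\cite{LV92}, and the rounding of Garg, Konjevod and Ravi \cite{GKR00}. We
prove the versions of these tools that we use.

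The algorithm of \cite{MR98} is deterministic and strongly polynomial. We
claim neither property for ours.

\section{Partial Solutions: Properties}\label{sec:partial}

Logarithms are to base $2$, and distances refer to $d$ unless we say
otherwise. We assume that $G$ is connected and that a feasible tree exists.
We also assume $D\ge1$. (If $D=0$, delete the edges of positive length, keep
the component containing $K$, and set $D=1$.)

Fix a terminal $r$. Our algorithms buy a set $H$ of edges that connects $K$
to $r$. The \emph{tree of $H$} is the union of the paths from $r$ to $K$ in a
shortest path tree of $H$ rooted at $r$. It costs at most $c(H)$, and its
diameter is at most twice the largest distance in $H$ from $r$ to a terminal.

Define the rounded length $d'(e)=\lfloor n\,d(e)/D\rfloor+1$. A simple path
of length at most $D$ has $d'$-length at most $2n$, and a path of $d'$-length
at most $2n$ has length at most $2D$. The \emph{direct path} from a terminal
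$t$ to a set $Z$ is a cheapest path from $t$ to $Z$ of $d'$-length at most
$2n$. Dynamic programming finds it in polynomial time. Buying all direct
paths to $r$ gives a $(4,k)$-approximation, so we may assume $k\ge2^{16}$.

\begin{definition}
A \emph{subproblem} is a pair $(Z,U)$ of disjoint subsets of $K$ with
$r\in Z$. A \emph{$q$-cover} of it is a family of pairs $(T,S)$ in which the
sets $S$ partition $U$, each $S$ has at most $q$ elements, and $T$ is a tree
in $G$ of diameter at most $D$ that contains $S$ and a vertex of $Z$. The
trees may overlap. The cost of the cover is the sum of the costs of its
trees, and $\OPT_q(Z,U)$ is the least cost of a $q$-cover.
\end{definition}

We have $\OPT_k(Z,U)\le\OPT$, and $\OPT_k(Z,U)$ does not increase when $U$
shrinks. The direct path from $t\in U$ to $Z$ costs no more than the tree
assigned to $t$ in any cover. This gives the following fact.

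\begin{fact}\label{fact:direct}
Each direct path from $U$ to $Z$ costs at most $\OPT_k(Z,U)$. Together they
cost at most $q\cdot\OPT_q(Z,U)$.
\end{fact}

The next lemma shows that if each terminal is rarely missed, then the missed
terminals form a cheap subproblem. It requires no independence.

\begin{lemma}\label{lem:repair}
Let $U'$ be a random subset of $U$ with $\Pr[t\in U']\le\delta$ for every
$t\in U$. Then
\[
\E\big[\OPT_q(Z\cup(U\setminus U'),\,U')\big]\le2\delta\cdot\OPT_q(Z,U).
\]
\end{lemma}

\begin{proof}
Fix an optimal $q$-cover of $(Z,U)$. For each of its pairs $(T,S)$, take an
Euler tour of $T$ that starts at a vertex $z\in Z$ and uses each edge twice.
List $S$ as $t_1,\dots,t_j$ in order of first visit, and put $t_{j+1}=z$. Let
$Q(t_i)$ be the path in $T$ from $t_i$ to $t_{i+1}$. Then
$\sum_{t\in U}c(Q(t))\le2\,\OPT_q(Z,U)$.

A \emph{run} of $U'$ is a maximal block $t_a,\dots,t_b$ of consecutive
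members of $U'$ in one list. The union of $Q(t_a),\dots,Q(t_b)$ is a subtree
of $T$, so its diameter is at most $D$. It contains the run and the vertex
$t_{b+1}\in Z\cup(U\setminus U')$. The runs and their subtrees therefore form
a $q$-cover of the new subproblem, of cost at most $\sum_{t\in U'}c(Q(t))$.
Now take expectations.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $U^+$ contain each member of $U$ independently with probability $1/q$.
Then
\[
\E\big[\OPT_q(Z\cup U^+,\,U\setminus U^+)\big]\le4\,\OPT_k(Z,U).
\]
\end{lemma}

\begin{proof}
Define the lists and the paths $Q(t)$ as above, from an optimal $k$-cover.
Cut each run of $U\setminus U^+$, starting at its beginning, into blocks of
$q$ terminals and possibly one shorter block. Assign to each block the union
of the paths $Q(t)$ from its first terminal to the end of the run. This is a
$q$-cover. If $\nu$ terminals precede $t$ in its run, then $Q(t)$ is used
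$1+\lfloor\nu/q\rfloor$ times. Since $\E[\nu]\le\sum_{j\ge1}(1-1/q)^j<q$,
each path is used at most twice in expectation.
\end{proof}

\section{Sublogarithmic Guarantees for Both Criteria}\label{sec:both}

Fix an integer $q$ with $2\le q\le2^{\sqrt{\log k}}$, and let
$m=\lceil\log_qk\rceil$. Then $m\ge\log q$, so $2^m\ge q$. We will eventually
take $q=\lfloor\log k\rfloor$.

The algorithm has $m$ phases. Each phase keeps a random $1/q$ fraction of the
active terminals and connects the others to them. Doing this with direct
paths, as in \cite{HH24}, costs $O(q\cdot\OPT)$ per phase. We use a procedure
{\sc Attach} that costs $O(\OPT)$ but gives each terminal a path of random
length. A few terminals end up too far from $r$, and we reconnect those with
the more expensive method.

Consider a subproblem $(Z,U)$ and a set $S\subseteq U$ with $1\le|S|\le q$.
Let $\kappa(S)$ be the least cost of a subgraph in which all of $S$ is within
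$d'$-distance $2n$ of a single vertex of $Z$. {\sc Attach} uses the following
linear program, which has a variable for each such $S$:
\begin{equation}\label{lp:cover}
\text{minimize }\sum_S\kappa(S)\,x_S\quad\text{subject to}\quad
\sum_{S\ni t}x_S\ge1\ \ (t\in U),\qquad x\ge0.
\end{equation}
Every pair $(T,S)$ of a $q$-cover has $\kappa(S)\le c(T)$. Hence the value of
\eqref{lp:cover} is at most $\OPT_q(Z,U)$.

\algbox{
{\sc Procedure Attach}$(Z,U)$:
\begin{enumerate}
\item Perform $\lceil\log q\rceil$ rounds. In each round:
 \begin{enumerate}
 \item Solve \eqref{lp:cover} for the current pair $(Z,U)$.
 \item Pick each set $S$ independently with probability $\min\{1,x_S\}$.
 \item For each picked set $S$, buy a subgraph attaining $\kappa(S)$. Move
 all terminals of the picked sets from $U$ to $Z$.
 \end{enumerate}
\item In one more round, buy a direct path to $Z$ for every terminal left in
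$U$.
\end{enumerate}
{\sc Procedure Phases}$(Z,U,\Omega)$, where $\Omega$ is {\sc Attach} or the
rule that buys all direct paths:
\begin{enumerate}
\item Let $U_0=U$. For $i=1,\dots,m$, let $U_i$ contain each member of
$U_{i-1}$ independently with probability $1/q$.
\item For $i=1,\dots,m$, apply $\Omega$ to the subproblem
$(Z\cup U_i,\ U_{i-1}\setminus U_i)$.
\item Buy a direct path to $Z$ for every terminal in $U_m$.
\end{enumerate}}

\algbox{
{\sc Algorithm Balanced-Tree}:
\begin{itemize}
\item {\em Input:} $G$, $c$, $d$, $K$, $D$ and the parameter $q$.
\item
\begin{enumerate}
\item Run {\sc Phases} on $(\{r\},K\setminus\{r\})$ with {\sc Attach}.
\item Let $U'$ be the set of terminals at distance more than $(10m+2)D$ from
$r$ in the edges bought so far.
\item Run {\sc Phases} on $(K\setminus U',U')$ with direct paths.
\end{enumerate}
\item {\em Output:} The tree of the set of all edges bought.
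\end{itemize}}

We begin with the running time. The proof combines color coding \cite{AYZ95}
with the recurrence of Dreyfus and Wagner \cite{DW71}.

\begin{claim}\label{claim:solve}
An optimal solution of \eqref{lp:cover} with polynomial support, and a
subgraph attaining $\kappa(S)$ for each $S$ in the support, can be found in
time $2^{O(q)}$ times a polynomial in the input size.
\end{claim}

\begin{proof}
The dual program maximizes $\sum_ty_t$ subject to $y\ge0$ and
$y(S)\le\kappa(S)$ for all $S$, where $y(S)=\sum_{t\in S}y_t$. Given a
separation routine for the dual, the ellipsoid method finds an optimal primal
solution of polynomial support with polynomially many calls \cite{GLS88}. So
it suffices to minimize $\kappa(S)-y(S)$ for a given $y$.

In time $2^{O(q)}n^{O(1)}$ one can construct a family of maps
$\chi:U\to\{1,\dots,q\}$ such that every set of at most $q$ terminals is
mapped injectively by one of them \cite{AYZ95,NSS95}. Fix one such map
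$\chi$. Take a vertex $v$, a nonempty set $I$ of colors and an integer
$0\le\ell\le2n$. Let $F(v,I,\ell)$ be the minimum of $c(H)-y(S)$, over all
sets $S$ that $\chi$ maps bijectively onto $I$ and all subgraphs $H$ in which
$S$ is within $d'$-distance $\ell$ of $v$. An empty minimum is $\infty$. We
claim that $F(v,I,\ell)$ is the least of the following quantities:
\begin{itemize}
\item $-y_v$, if $v\in U$ and $I=\{\chi(v)\}$;
\item $c(vu)+F(u,I,\ell-d'(vu))$, for each edge $vu$ with $d'(vu)\le\ell$;
\item $F(v,I',\ell)+F(v,I\setminus I',\ell)$, for each nonempty
$I'\subsetneq I$.
\end{itemize}
Each quantity yields a feasible pair $(S,H)$ of no greater value, by taking
unions. Conversely, an optimal $H$ can be taken to be a tree rooted at $v$
with all its leaves in $S$. Such a tree is a single vertex, or its root lies
outside $S$ and has one child, or it splits at $v$ into two edge-disjoint
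trees that are assigned nonempty parts of $S$. These are the three cases
listed.

Since $d'\ge1$, the recurrence has no cycles, and it can be evaluated in
$3^q$ times polynomial time. The minimum of $F(z,I,2n)$ over all $\chi$, all
$I$ and all $z\in Z$ equals $\min_S(\kappa(S)-y(S))$. The same recurrence
with $U=S$ and $y=0$ computes $\kappa(S)$ and its subgraph.
\end{proof}

\begin{claim}\label{claim:attach}
{\sc Attach}$(Z,U)$ has expected cost at most $6\,\OPT_q(Z,U)$. If $\rho(t)$
is the round in which $t\in U$ is connected, then $t$ ends within distance
$2\rho(t)D$ of the initial set $Z$, and $\E[(4/3)^{\rho(t)}]\le2$.
\end{claim}

\begin{proof}
A terminal connected in some round is within distance $2D$ of a vertex that
was in $Z$ at the start of that round. The distance bound follows by
induction.

Whatever happened earlier, a round of Step 1 misses a given remaining
terminal with probability at most $1/e<1/2$. Hence
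$\Pr[\rho(t)>j]\le2^{-j}$ for all $j\ge0$. Thus $\rho(t)$ is dominated by a
geometric random variable, and
$\E[(4/3)^{\rho(t)}]\le\sum_{j\ge1}2^{-j}(4/3)^j=2$.

Let $W$ be the initial value of $\OPT_q(Z,U)$. By Lemma~\ref{lem:repair}, its
expected value after $j$ rounds is at most $2^{1-j}W$. The expected cost of a
round of Step 1 is at most the value of \eqref{lp:cover}, so Step 1 costs at
most $\sum_{j\ge0}2^{1-j}W=4W$. By Fact~\ref{fact:direct}, Step 2 has
expected cost at most $q\,2^{1-\lceil\log q\rceil}W\le2W$.
\end{proof}

\begin{claim}\label{claim:phases}
{\sc Phases} on $(Z,U)$ has expected cost at most $(24m+1)\OPT_k(Z,U)$ with
{\sc Attach}, and at most $(4qm+1)\OPT_k(Z,U)$ with direct paths. With direct
paths, every terminal of $U$ ends within distance $2(m+1)D$ of $Z$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:sample} to $(Z,U_{i-1})$. It shows that the subproblem
of phase $i$ has expected $\OPT_q$ at most $4\,\OPT_k(Z,U)$.
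Claim~\ref{claim:attach} and Fact~\ref{fact:direct} now bound the cost of
Step 2 in the two cases. Since $\E|U_m|\le kq^{-m}\le1$, Step 3 has expected
cost at most $\OPT_k(Z,U)$. In the second case, each terminal reaches $Z$
along at most $m+1$ direct paths.
\end{proof}

The next claim is the reason the random lengths do little harm.

\begin{claim}\label{claim:tail}
In {\sc Algorithm Balanced-Tree}, $\Pr[t\in U']\le2^{-m}$ for every terminal
$t$.
\end{claim}

\begin{proof}
Condition on the sets $U_0,\dots,U_m$ drawn in Step 1. Put $t_0=t$, and
define $t_i\in\{r\}\cup U_i$ and $\rho_i$ for $i=1,\dots,m$ as follows. If
$t_{i-1}\in\{r\}\cup U_i$, let $t_i=t_{i-1}$ and $\rho_i=0$. Otherwise let
$\rho_i$ be the round of phase $i$ in which $t_{i-1}$ is connected, and let
$t_i$ be a vertex of $\{r\}\cup U_i$ that this phase joins to $t_{i-1}$
within distance $2\rho_iD$. Then $t$ ends within distance
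$2D(1+\sum_i\rho_i)$ of $r$.

The vertex $t_{i-1}$ is determined by the earlier phases, and phase $i$ uses
fresh random choices. By Claim~\ref{claim:attach}, the expectation of
$(4/3)^{\rho_i}$ conditioned on the earlier phases is at most $2$. Therefore
$\E[(4/3)^{\sum_i\rho_i}]\le2^m$, and Markov's inequality gives
\[
\Pr\Big[\sum_i\rho_i>5m\Big]\le2^m(3/4)^{5m}\le2^{-m}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:balanced}
{\sc Algorithm Balanced-Tree} outputs a Steiner tree of diameter at most
$(24m+8)D$ and expected cost at most $(32m+2)\OPT$.
\end{lemma}

\begin{proof}
Terminals outside $U'$ are within distance $(10m+2)D$ of $r$. By
Claim~\ref{claim:phases}, Step 3 brings every terminal of $U'$ within
distance $(2m+2)D$ of one of them. This proves the diameter bound.

Step 1 has expected cost at most $(24m+1)\OPT$. Claim~\ref{claim:tail} and
Lemma~\ref{lem:repair} give
$\E[\OPT_k(K\setminus U',U')]\le2^{1-m}\OPT\le(2/q)\OPT$. So Step 3 has
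expected cost at most $(4qm+1)(2/q)\OPT\le(8m+1)\OPT$.
\end{proof}

Now take $q=\lfloor\log k\rfloor$. This choice is allowed, because $q\ge16$
implies $\log^2q\le q\le\log k$. It also makes $2^{O(q)}$ polynomial in $k$.
Claim~\ref{claim:solve} and Lemma~\ref{lem:balanced} yield our first theorem.

\begin{theorem}\label{thm:both}
The (Diameter, Total cost, Steiner tree) problem with $k$ terminals has a
randomized polynomial-time
$\big(O(\log k/\log\log k),\,O(\log k/\log\log k)\big)$-approximation
algorithm.
\end{theorem}

\section{A Square-Root Guarantee for the Diameter}\label{sec:sqrt}

We first outline the method. We use $mg$ geometrically increasing cost
scales, grouped into $m$ \emph{stages} of $g$ scales each. Follow the optimal
path from a terminal $t$ to the root, and let $R_s(t)$ be the length it
travels while its cost passes through the scales of stage $s$. These lengths
sum to $O(D)$. In our solution, $t$ crosses stage $s$ in about $g$ steps of
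length $O(R_s(t)\log2g)$, and it pays a further $O(D)$ to enter the next
stage. The total length is $O(m+g\log2g)D$, and we can afford to take both
$m$ and $g$ close to $\sqrt{\log k}$. A linear program chooses the steps and
supplies substitutes for the unknown numbers $R_s(t)$.

In this section $m$ and $g$ are arbitrary positive integers not exceeding
$\log^2k$. Put
\[
h=mg,\qquad p=\lceil k^{1/h}\rceil\ge2,\qquad
\gamma=12(\lceil\log g\rceil+1),\qquad \alpha=2+6m+6(g+1)\gamma,
\]
and let $\cR=\{D/2^j:0\le j\le\lceil\log m\rceil\}$. Both $\gamma$ and
$|\cR|$ are $O(\log\log k)$.

Most of the work is in a procedure {\sc Partial}$(Z,U,\delta)$, which
connects each terminal of $U$ to $Z$ with probability at least $1-\delta$.
The procedure contracts $Z$ into the root $r$. Until the end of
Lemma~\ref{lem:partial}, $G=(V,E)$ denotes the contracted graph and $W$
denotes $\OPT_k(Z,U)$.

\subsection{Forests of Clusters}

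The following covering claim is proved by ball growing in the manner of
\cite{Se95,BM04}. Distinct points are allowed to be at distance zero.

\begin{claim}\label{claim:cover}
Let $X$ be a metric space with $1\le|X|\le n$. In polynomial time one can
find a family of nonempty sets $Y\subseteq X$ such that
\begin{enumerate}
\item[(i)] every subset of $X$ of diameter at most $1$ lies in some $Y$;
\item[(ii)] every $Y$ has diameter at most $\gamma/6$;
\item[(iii)] $\sum_Y|Y|^2\le n^{1/g}|X|^2$.
\end{enumerate}
\end{claim}

\begin{proof}
Start with $A=X$, and repeat the following until $A$ is empty. Pick $v\in A$.
Let $A_j$ be the set of points of $A$ within distance $j$ of $v$. Find an
integer $j$ with $0\le j\le J=\lceil\log g\rceil$ and
\begin{equation}\label{eq:grow}
|A_{j+1}|^2\le n^{1/g}\,|X|\,|A_j|.
\end{equation}
Add $A_{j+1}$ to the family and remove $A_j$ from $A$.

To see that $j$ exists, put $\xi_j=\log(|X|/|A_j|)\in[0,\log n]$. If
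\eqref{eq:grow} fails for $j$, then $2\xi_{j+1}<\xi_j-(\log n)/g$. Failure
for all $j<J$ gives $\xi_J\le(\log n)/2^J\le(\log n)/g$. Failure for $J$ as
well would give $\xi_{J+1}<0$, which is impossible.

For (i), consider the first iteration that removes a point of the given
subset. The whole subset is still in $A$, so it lies in $A_{j+1}$. Property
(ii) holds because $2(J+1)=\gamma/6$. The removed sets partition $X$, so
summing \eqref{eq:grow} gives (iii).
\end{proof}

Let $B>0$ be a guess for $W$, and define the cost scales $C_i=Bp^{i-h}$ for
$0\le i\le h$. Then $C_h=B$ and $C_0\le B/k$. For $R\in\cR$, let $\mu_{i,R}$
be the shortest path metric of $G$ under the edge weights
\[
c(e)/C_i+d(e)/R.
\]
If $\mu_{i,R}(u,v)\le a$, then a $\mu_{i,R}$-shortest path from $u$ to $v$
has cost at most $aC_i$ and length at most $aR$.

For $0\le s<m$, stage $s$ consists of the \emph{levels} $sg,\dots,sg+g-1$.
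For each stage $s$ and each $R\in\cR$ we build a rooted forest $\cF_{s,R}$
whose nodes are subsets of $V$. Its \emph{top nodes} are at level $i=sg+g-1$.
They are the sets that Claim~\ref{claim:cover} produces for $V$ with the
metric $\mu_{i,R}/6$. For $sg\le i<sg+g-1$, the children of a node $X$ at
level $i+1$ are the sets that the claim produces for $X$ with the metric
$\mu_{i,R}/6$. The leaves are at level $sg$. Equal sets arising at different
places count as different nodes.

By (iii), the squared sizes of the nodes on any level of a forest sum to at
most $(n^{1/g})^gn^2=n^3$. So the forests have polynomial size. By (ii), a
node at level $i$ has $\mu_{i,R}$-diameter at most $\gamma$. Write $i(Y)$ for
the level of a node $Y$, and fix a vertex of $Y$ as its \emph{anchor}.

A leaf $Y$ of $\cF_{s,R}$ \emph{serves} the terminal $t$ if
$\mu_{sg,D}(t,u)\le3$ for some $u\in Y$. Suppose it does, and let $X$ be $Y$
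or an ancestor of $Y$. Then $u\in X$, so we can find a walk from the anchor
of $X$ through $u$ to $t$ with
\begin{equation}\label{eq:link}
\text{cost at most }(\gamma+3)C_{i(X)}\quad\text{and}\quad
\text{length at most }\gamma R+3D.
\end{equation}
We call it the \emph{link} between $X$ and $t$.

\subsection{The Linear Program}

The program $\mathrm{LP}(B)$ has a variable $x_Y$ for each node $Y$ of each
forest, and a flow variable $f^t_Y$ for each node $Y$ and each $t\in U$. Let
$f^t_{s,R}$ denote the sum of $f^t_Y$ over the top nodes of $\cF_{s,R}$. The
program minimizes $\sum_YC_{i(Y)+1}\,x_Y$ subject to the following
constraints, for all $t\in U$:
\begin{enumerate}
\item[(a)] $0\le f^t_Y\le x_Y\le1$, and $x_Y\le x_X$ if $X$ is the parent of
$Y$;
\item[(b)] $f^t_X$ is the sum of $f^t_Y$ over the children $Y$ of a non-leaf
$X$, and $f^t_Y=0$ if $Y$ is a leaf that does not serve $t$;
\item[(c)] $\sum_{R\in\cR}f^t_{s,R}=1$ for every stage $s$;
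\item[(d)] $\sum_{s=0}^{m-1}\bar R_s(t)\le3D$, where
$\bar R_s(t)=\sum_{R\in\cR}R\,f^t_{s,R}$.
\end{enumerate}

\begin{claim}\label{claim:lp}
If $B\ge W$, then $\mathrm{LP}(B)$ is feasible and has value at most
$2ph|\cR|B$.
\end{claim}

\begin{proof}
In the union of the trees of an optimal $k$-cover, every terminal of $U$ is
within distance $D$ of $r$. So there is a tree $T$ rooted at $r$ that
contains $U$, has depth at most $D$, and costs at most $B$. We count a vertex
as one of its own ancestors.

\emph{Nets.} For $1\le i<h$ we choose a set $N_i$ of vertices of $T$ as
follows. Start with a copy of $T$. Take a remaining vertex $v$ whose path to
$r$ is most expensive, and let $u$ be the highest ancestor of $v$ reachable
from it at cost at most $C_i$. Put $u$ in $N_i$, and delete the subtree of
$u$ together with the edge to its parent. Repeat until $u=r$. By the choice
of $v$, every deleted vertex reaches $u$ at cost at most $C_i$. Every
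deletion but the last removes edges of total cost more than $C_i$. Hence
$|N_i|\le1+B/C_i\le2B/C_i$. Put $N_0=U$, which satisfies the same bound.

For $t\in U$, let $a_0(t)=t$, and let $a_i(t)$ be the nearest ancestor of
$a_{i-1}(t)$ in $N_i$. Thus $a_i(t)$ depends only on $a_{i-1}(t)$. The path
in $T$ from $t$ to $a_i(t)$ costs at most $C_1+\dots+C_i\le2C_i$.

\emph{Lengths.} Let $\ell_s(t)$ be the length of the path in $T$ from
$a_{sg}(t)$ to $a_{sg+g-1}(t)$. Let $R_s(t)$ be the least member of $\cR$
that is at least $\ell_s(t)$. Then $R_s(t)\le2\ell_s(t)+D/m$. For different
$s$ these paths are edge-disjoint parts of the path from $t$ to $r$, so
\begin{equation}\label{eq:sumR}
\sum_sR_s(t)\le3D.
\end{equation}

\emph{Embedding.} Fix $s$ and $R$. For a level $i$ of stage $s$ and a vertex
$v\in N_i$, put
\[
P_i(v)=\{a_{sg}(t):t\in U,\ a_i(t)=v,\ R_s(t)=R\}.
\]
Each member of $P_i(v)$ is joined to $v$ by a path of cost at most $2C_i$ and
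length at most $R$. So $P_i(v)$ has $\mu_{i,R}$-diameter at most $6$. Working
down from the top level, we assign to each nonempty $P_i(v)$ a node
$Y_i(v)\supseteq P_i(v)$ at level $i$ of $\cF_{s,R}$. At the top level, such
a node exists by Claim~\ref{claim:cover}(i). At a lower level, let $v'$ be
the nearest ancestor of $v$ in $N_{i+1}$. Then
$P_i(v)\subseteq P_{i+1}(v')\subseteq Y_{i+1}(v')$. By the same claim, we can
choose $Y_i(v)$ among the children of $Y_{i+1}(v')$.

Set $x_Y=1$ on all assigned nodes. For each $t$ and $s$, set $f^t_Y=1$ on the
nodes $Y_i(a_i(t))$ of $\cF_{s,R_s(t)}$. Set all other variables to zero. The
nodes carrying the flow of $t$ in stage $s$ form a path from a top node to a
leaf. That leaf contains $a_{sg}(t)$, and
$\mu_{sg,D}(t,a_{sg}(t))\le2+1$, so it serves $t$. Thus (a)--(c) hold, and
(d) is \eqref{eq:sumR}. Each level $i$ and each $R\in\cR$ contribute at most
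$|N_i|C_{i+1}\le2pB$ to the objective.
\end{proof}

\subsection{The Algorithm}

The procedure marks some nodes at random and then connects them, starting
with the last stage. For each stage $s$ it gives each terminal $t$ a
\emph{label} $L_s(t)$. If the label is finite, $t$ also gets an \emph{offer}.
This is a walk that would bring $t$ within distance $L_s(t)$ of $r$ if it
were bought. Offers are bought only where the procedure says so.

\algbox{
{\sc Procedure Partial}$(Z,U,\delta)$:
\begin{enumerate}
\item Compute the direct paths from $U$ to $Z$. If they all cost $0$, buy
them and stop. Otherwise let $M$ be their largest cost, and contract $Z$ into
$r$.
\item Take the first $B\in\{M,2M,4M,\dots\}$ for which $\mathrm{LP}(B)$ has a
solution $(x,f)$ of value at most $2ph|\cR|B$.
\item Make $\tau=\lceil2g\ln(m/\delta)\rceil$ independent trials. In a trial,
pick each top node $Y$ with probability $x_Y$, and each child $Y$ of a picked
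node $X$ with probability $x_Y/x_X$, all independently. \emph{Mark} every
node that is picked in some trial.
\item For each $t\in U$, set $L_m(t)=2D$. The stage-$m$ offer of $t$ is its
direct path.
\item For $s=m-1,\dots,0$:
 \begin{enumerate}
 \item For each $R\in\cR$ and each marked top node $X$ of $\cF_{s,R}$,
 consider the terminals served by marked leaves in the subtree of $X$. If
 none has a finite label $L_{s+1}$, skip $X$. Otherwise let $t_X$ be one with
 the least such label, and do the following.
  \begin{enumerate}
  \item Buy the link between $X$ and $t_X$, and the stage-$(s+1)$ offer of
  $t_X$.
  \item For each marked proper descendant $Y$ of $X$, buy a
  $\mu_{i(Y)+1,R}$-shortest path from the anchor of $Y$ to the anchor of its
  parent.
  \item For each marked leaf $Y$ in the subtree of $X$ and each $t$ it
  serves, propose to $t$ the link between $Y$ and $t$, with the label
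  $L_{s+1}(t_X)+6D+(g+1)\gamma R$.
  \end{enumerate}
 \item Each $t\in U$ takes a proposal of least label as its stage-$s$ offer,
 and that label as $L_s(t)$. If $t$ has no proposal, set $L_s(t)=\infty$.
 \end{enumerate}
\item Buy all stage-$0$ offers.
\end{enumerate}}

\algbox{
{\sc Algorithm Shallow-Tree}:
\begin{itemize}
\item {\em Input:} $G$, $c$, $d$, $K$, $D$ and the parameters $m$ and $g$.
\item
\begin{enumerate}
\item Run {\sc Partial}$(\{r\},K\setminus\{r\},1/\log k)$. Let $U'$ be the
set of terminals that it leaves at distance more than $\alpha D$ from $r$.
\item Run {\sc Partial}$(K\setminus U',U',1/k)$. Let $U''$ be the set of
terminals of $U'$ that it leaves at distance more than $\alpha D$ from
$K\setminus U'$.
\item Buy a direct path to $r$ for every terminal in $U''$.
\end{enumerate}
\item {\em Output:} The tree of the set of all edges bought.
\end{itemize}}

Three observations about {\sc Partial} will be used below.
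\begin{enumerate}
\item Fact~\ref{fact:direct} gives $M\le W$. By Claim~\ref{claim:lp}, Step 2
therefore stops with $M\le B\le2W$. It solves polynomially many programs of
polynomial size, so the procedure runs in polynomial time for the values of
$\delta$ that we use.
\item A node $Y$ is picked in one trial with probability $x_Y$.
\item The parent of a marked node is marked.
\end{enumerate}

\begin{claim}\label{claim:offer}
If $L_s(t)$ is finite, then the stage-$s$ offer of $t$ costs at most
$(\gamma+3)C_{sg}$. Together with the edges bought up to and including stage
$s$, it contains a walk from $t$ to $r$ of length at most $L_s(t)$.
\end{claim}

\begin{proof}
We use downward induction on $s$. For $s=m$, the direct path costs at most
$M\le C_h$ and has length at most $2D$.

For $s<m$, the offer is the link between $t$ and a marked leaf $Y$ under some
top node $X$ of $\cF_{s,R}$. The cost bound is \eqref{eq:link}. The anchors
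of a node and of its parent both lie in the parent, so each path bought in
Step 5(a)ii has length at most $\gamma R$. Walk from $t$ along its link, then
along $g-1$ of these paths to the anchor of $X$, and then along the link to
$t_X$. The length so far is at most $2(\gamma R+3D)+(g-1)\gamma R
=6D+(g+1)\gamma R$. The offer of $t_X$ has been bought, so by induction the
walk continues to $r$ with further length at most $L_{s+1}(t_X)$.
\end{proof}

The next claim is the estimate of \cite{GKR00} for trees of depth $g$,
applied after discarding the large values of $R$.

\begin{claim}\label{claim:hit}
Fix $t\in U$ and a stage $s$. With probability at least $1-\delta/m$, the
terminal $t$ is served by a marked leaf of a forest $\cF_{s,R}$ with
$R\le2\bar R_s(t)$.
\end{claim}

\begin{proof}
Consider one trial, and ignore nodes with $x_Y=0$. Say that a node at level
$sg+j-1$ has height $j$. Let $\pi_Y$ be the probability, given that $Y$ is
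picked, that some leaf serving $t$ in the subtree of $Y$ is picked. We show
by induction that $\pi_Y\ge f^t_Y/(jx_Y)$ at height $j$. For leaves this
follows from (a) and (b). Let $X$ have height $j+1$, and put
$\phi=f^t_X/x_X\le1$. Taking the product over the children $Y$ of $X$,
\[
\pi_X=1-\prod_Y\Big(1-\frac{x_Y}{x_X}\pi_Y\Big)\ge1-e^{-\phi/j}
\ge\frac{\phi}{j+\phi}\ge\frac{\phi}{j+1}.
\]
The middle inequality is $1-e^{-u}\ge u/(1+u)$. This completes the induction.

By (c) and Markov's inequality, the top nodes of the forests $\cF_{s,R}$ with
$R\le2\bar R_s(t)$ carry at least half of the unit flow of $t$. They have
height $g$, and their subtrees are sampled independently. So one trial fails
with probability at most
$\prod_X(1-x_X\pi_X)\le\exp(-\sum_Xf^t_X/g)\le e^{-1/(2g)}$, where $X$ ranges
over these top nodes. All $\tau$ trials fail with probability at most
$\delta/m$.
\end{proof}

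\begin{lemma}\label{lem:partial}
For $0<\delta\le1/2$, {\sc Partial}$(Z,U,\delta)$ brings each $t\in U$ within
distance $\alpha D$ of $Z$ with probability at least $1-\delta$. Its expected
cost is
\[
O\big(p\,m\,g^2(\log\log k)^2\log(m/\delta)\big)\cdot\OPT_k(Z,U).
\]
\end{lemma}

\begin{proof}
The lemma is clear if the procedure stops in Step 1. Otherwise fix $t$. With
probability at least $1-\delta$, the event of Claim~\ref{claim:hit} holds in
all $m$ stages. Suppose it does, and suppose $L_{s+1}(t)$ is finite. Let $X$
be the top node above the leaf given by that claim for stage $s$. Then $t$ is
a candidate for $t_X$, so $X$ is not skipped and
$L_{s+1}(t_X)\le L_{s+1}(t)$. Consequently
\[
L_s(t)\le L_{s+1}(t)+6D+2(g+1)\gamma\bar R_s(t).
\]
Summing over the stages and using (d), we get
$L_0(t)\le2D+6mD+6(g+1)\gamma D=\alpha D$. Step 6 and Claim~\ref{claim:offer}
now give a path of at most this length from $t$ to $r$. When the contraction
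is undone, it becomes a path from $t$ to $Z$.

We charge the purchases of Step 5 to marked nodes. A top node $X$ of stage
$s$ has $i(X)+1=(s+1)g$. It pays for one link and one offer, which by
\eqref{eq:link} and Claim~\ref{claim:offer} cost at most
$2(\gamma+3)C_{i(X)+1}$ in total. Any other node $Y$ pays for one path, of
cost at most $\gamma C_{i(Y)+1}$. A node $Y$ is marked with probability at
most $\tau x_Y$. So Step 5 has expected cost at most
$2(\gamma+3)\tau\cdot2ph|\cR|B$. Step 6 costs at most
$k(\gamma+3)C_0\le(\gamma+3)B$. Finally, substitute $B\le2W$, $h=mg$,
$\tau=O(g\log(m/\delta))$ and $\gamma,|\cR|=O(\log\log k)$.
\end{proof}

\begin{lemma}\label{lem:shallow}
{\sc Algorithm Shallow-Tree} outputs a Steiner tree of diameter at most
$4\alpha D$ and expected cost $O(p\,m\,g^2(\log\log k)^3)\cdot\OPT$.
\end{lemma}

\begin{proof}
Terminals outside $U'$ are within distance $\alpha D$ of $r$. Those in
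$U'\setminus U''$ are within $2\alpha D$, and those in $U''$ are within $2D$.
This proves the diameter bound.

Lemma~\ref{lem:partial} with $\delta=1/\log k$ gives the stated cost bound
for Step 1. It also shows that each terminal is in $U'$ with probability at
most $1/\log k$. By Lemma~\ref{lem:repair},
$\E[\OPT_k(K\setminus U',U')]\le2\,\OPT/\log k$. In Step 2 we have
$\log(m/\delta)=O(\log k)$, so this step has expected cost
$O(p\,m\,g^2(\log\log k)^2)\cdot\OPT$. Since $\E|U''|\le1$, Step 3 has
expected cost at most $\OPT$.
\end{proof}

As $\alpha=O(m+g\log2g)$ and $p\le2k^{1/(mg)}$, we have proved our second
theorem.

\begin{theorem}\label{thm:sqrt}
For all positive integers $m,g\le\log^2k$, the (Diameter, Total cost, Steiner
tree) problem with $k$ terminals has a randomized
\[
\Big(O(m+g\log2g),\ O\big(k^{1/(mg)}\,m\,g^2(\log\log k)^3\big)\Big)
\]
-approximation algorithm. Its running time is bounded by a polynomial in the
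input size that does not depend on $m$ or $g$.
\end{theorem}

\begin{corollary}\label{cor:sqrt}
Fix $\epsilon>0$. The following guarantees are achievable in randomized
polynomial time.
\begin{enumerate}
\item[(i)] $\big(O(\sigma),\,O(\log^{2+\epsilon}k/\sigma)\big)$ for
$\sqrt{\log k}\le\sigma\le\log k$. In particular,
$\big(O(\sqrt{\log k}),\,O(\log^{3/2+\epsilon}k)\big)$ is achievable.
\item[(ii)] $\big(O(\sigma),\,
O(k^{(\log\sigma)/\sigma^2}\sigma^3(\log\log k)^3)\big)$ for
$2\le\sigma\le\sqrt{\log k}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $m=\lceil2\sigma/\epsilon\rceil$ and
$g=\lceil\log k/(\sigma\log\log k)\rceil$. These are at most $\log^2k$ unless
$k$ is bounded in terms of $\epsilon$, in which case direct paths suffice. We
have $g\log2g=O(\log k/\sigma+\log\log k)=O(\sigma)$. Also
$k^{1/(mg)}\le(\log k)^{\epsilon/2}$ and $mg^2=O(\log^2k/\sigma)$. The factor
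$(\log\log k)^3$ is $O((\log k)^{\epsilon/2})$.

For (ii), take $m=\lceil\sigma\rceil$ and $g=\lceil\sigma/\log\sigma\rceil$.
\end{proof}

For comparison with (ii), the cost factor of \cite{HH24} at diameter factor
$O(\sigma)$ is $O(\sigma k^{1/\sigma})$.

\section{Concluding Remarks}\label{sec:concluding}

We have shown that neither logarithmic factor in the theorem of \cite{MR98}
is optimal, even when the two must be improved together. We have also shown
that a polylogarithmic cost factor is compatible with a diameter factor of
$O(\sqrt{\log k})$. Three ideas were used:
\begin{enumerate}
\item Terminals that are rarely missed form a cheap subproblem, so it is
enough to control the length of each terminal's path with good probability.
\item Repeated rounding over small groups of terminals reduces their number
by a logarithmic factor, at constant expected loss in each criterion.
\item A block of cost scales can be crossed in steps proportional to the
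length that the optimal tree spends there.
\end{enumerate}

We do not settle whether a constant diameter factor is possible with
polylogarithmic cost in polynomial time. The method of Section~\ref{sec:sqrt}
balances the number of stages against the number of scales in a stage, so
going substantially below $\sqrt{\log k}$ seems to need another idea. We also
do not know whether both factors can be made $O(\log^{1-\epsilon}k)$ for some
fixed $\epsilon>0$.

\end{document}
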